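\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Circuits through prescribed edges in prescribed order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{circuits; closed trails; edge-disjoint paths; weak linkage; splitting off.}
\subjclass[2020]{05C38, 05C40, 05C45}

\begin{document}

\begin{abstract}
We characterise the connected graphs in which any $k$ edges can be traversed by a circuit in any given cyclic order: they are those with no odd cut of size at most $k$ and no even cut of size at most $k-2$. We also obtain a sharp packing theorem for such circuits, and prove Thomassen's weak linkage conjecture for connected Eulerian demand graphs.
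\end{abstract}

\maketitle

\section{Introduction}

How much connectivity is needed to send a cycle through $k$ given elements of a graph? For vertices, Dirac \cite{Dirac} showed that $k$-connectedness is enough. For independent edges, Lov\'asz and Woodall conjectured that it is enough unless the edges form an odd cut, and a proof has recently been given by Li, Liu and Ning \cite{LLN}. For \emph{circuits}, that is, closed trails, Knappe and Pitz \cite{KP} found an exact condition.

\begin{thm}[Knappe and Pitz]\label{thm:KP}
In a connected graph, every set of at most $k$ edges lies on a circuit if and only if all odd cuts have size greater than $k$.
\end{thm}

None of these results controls the order in which the given elements are visited. Once the order is prescribed, we have to join $k$ specified pairs by edge-disjoint paths. A graph is \emph{weakly $k$-linked} if this is possible for any $k$ pairs of vertices, and the central problem on this property is the following conjecture from 1980~\cite{Thomassen}.

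\begin{conj}[Thomassen]\label{conj:T}
Every $k$-edge-connected graph is weakly $k$-linked if $k$ is odd, and every $(k+1)$-edge-connected graph is weakly $k$-linked if $k$ is even.
\end{conj}

After a series of papers by Okamura, among them \cite{Ok84,Ok88}, Huck \cite{Huck} proved in 1991 that one more unit of edge-connectivity suffices in both cases; see also \cite{AR}. For circuits through $k$ prescribed \emph{edges}, however, such theorems lose a factor of two. The connecting paths have to avoid the prescribed edges, and deleting these may lower the edge-connectivity by $k$. If the direction of each edge is prescribed as well, the loss is real, since all $k$ edges might leave the same vertex. If the directions are free, Cai and Fleischner \cite{CF} showed in 1995 that there is no loss in Eulerian graphs.

\begin{thm}[Cai and Fleischner]\label{thm:CF}
Every $(k-1)$-edge-connected Eulerian graph has an Euler tour traversing any $k$ given edges in any given order.
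\end{thm}

Our main result removes the assumption that the graph is Eulerian. It is the ordered counterpart of Theorem~\ref{thm:KP}.

\begin{thm}\label{thm:main}
Let $G$ be a connected graph with at least $k$ edges. Then any $k$ edges of $G$ can be traversed by a circuit in any given cyclic order if and only if $G$ has no odd cut of size at most $k$ and no even cut of size at most $k-2$.
\end{thm}

For even $k$, the condition simply says that $G$ is $k$-edge-connected. In this case we can find several circuits at once. An \emph{itinerary} of \emph{length} $k$ is a cyclic sequence of $k$ vertices and edges in which no edge is repeated, and a circuit \emph{follows} it if it meets its terms in this order.

\begin{thm}\label{thm:packing}
Let $S_1,\dots,S_r$ be itineraries of lengths $k_1,\dots,k_r$ in a $2m$-edge-connected graph, no two of which share an edge. If $\sum_i\lceil k_i/2\rceil\le m$, then there are edge-disjoint circuits $C_1,\dots,C_r$ such that each $C_i$ follows $S_i$.
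\end{thm}

This is best possible, as is shown by itineraries that alternate between the two sides of a minimum cut.

For odd $k$, Theorem~\ref{thm:main} has to exclude cuts of size $k$. These become harmless as soon as one of the prescribed elements is a vertex.

\begin{thm}\label{thm:vertex}
Let $S$ be an itinerary of length $k$ in a $k$-edge-connected graph. If $k$ is even or some term of $S$ is a vertex, then some circuit follows $S$.
\end{thm}

The \emph{demand graph} of $k$ pairs of vertices is the multigraph formed by these pairs as edges. Applying Theorem~\ref{thm:vertex} to the vertex sequence of an Euler tour of the demand graph gives the following case of Conjecture~\ref{conj:T}.

\begin{cor}\label{cor:linkage}
In a $k$-edge-connected graph, any $k$ pairs of vertices whose demand graph is connected and Eulerian can be joined by edge-disjoint paths.
\end{cor}

For even $k$, Corollary~\ref{cor:linkage} also follows from the work of Okamura \cite{Ok88}. For odd $k$, the best general bound we are aware of was Huck's $k+1$. We do not prove Conjecture~\ref{conj:T} for arbitrary demand graphs.

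Let us check that the conditions in Theorem~\ref{thm:main} are necessary. No circuit contains an odd cut. Now let $F$ be an even cut with $|F|\le k-2$, and prescribe $k$ edges including all of $F$ and two edges $g,h\notin F$. A circuit through these edges can change sides only at prescribed edges. If $g$ and $h$ lie on different sides, then no order in which they are consecutive is possible. If they lie on the same side, then no order beginning $g,f,h$ with $f\in F$ is possible.

The connectivity in Theorem~\ref{thm:vertex} cannot be lowered for odd $k\ge 3$ either.

\begin{exmp}\label{ex:sharp}
Let $k=2m+1\ge3$. Replace each edge of a $4$-cycle $uxvy$ by $m$ parallel edges, and add a single edge $xy$. The resulting graph is $(k-1)$-edge-connected, but no circuit follows the itinerary $(u,v,u,v,\dots,u,v,xy)$ of length $k$.
\end{exmp}

\begin{proof}
The cuts have sizes $2m$, $2m+1$ and $4m$. A circuit following the itinerary visits each of $u,v$ at least $m$ times, and so uses every edge. But $x$ has odd degree.
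\end{proof}

Instead of augmenting a given circuit, as is done with Woodall's hopping lemma in \cite{KP,LLN}, we shrink the graph. We use the splitting-off technique of Lov\'asz \cite{Lovasz} and Mader \cite{Mader}. Our two splitting lemmas adapt uncrossing arguments of Bang-Jensen, Gabow, Jord\'an and Szigeti \cite{BGJS} and of Ok, Richter and Thomassen \cite{ORT} to connectivity requirements that depend on parity. The main point is a count, Lemma~\ref{lem:count}, which shows that when no vertex of even degree can be split off, an edge between two vertices of odd degree can be deleted. Apart from the existence of Gomory--Hu trees, the proofs are self-contained. In particular, they do not use Theorem~\ref{thm:CF}.

\section{Preliminaries}

Graphs are finite and may have loops and parallel edges. Every edge has two \emph{ends}, and $\deg(v)$ is the number of ends at $v$, so that loops count twice. A single vertex is regarded as a circuit.

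\begin{dfn}
Let $G=(V,E)$ be a graph and $X,Y\subseteq V$.
\begin{itemize}
\item If $X$ and $Y$ are disjoint, then $e(X,Y)$ is the number of edges between them. We put $d(X):=e(X,V\setminus X)$.
\item If $\emptyset\neq X\neq V$, then the edges between $X$ and $V\setminus X$ form a \emph{cut}. The graph is \emph{$k$-edge-connected} if all its cuts have size at least $k$.
\item The set $X$, and the cut it defines, are \emph{odd} or \emph{even} according to the parity of $d(X)$. A vertex is \emph{odd} or \emph{even} according to the parity of its degree.
\end{itemize}
\end{dfn}

Thus a set is odd if and only if it contains an odd number of odd vertices. We use the standard relations
\begin{align}
d(X)+d(Y)&\ge d(X\cap Y)+d(X\cup Y),\label{eq:sub}\\
d(X)+d(Y)&= d(X\setminus Y)+d(Y\setminus X)+2e\big(X\cap Y,\,V\setminus(X\cup Y)\big).\label{eq:posi}
\end{align}
Moreover, if there is no loop at $z$ and $X\subseteq V-z$, then
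\begin{equation}\label{eq:flip}
d(X)-d\big((V-z)\setminus X\big)=2e(z,X)-\deg(z).
\end{equation}

\begin{thm}[Gomory and Hu \cite{GH}]\label{thm:GH}
For every graph $G=(V,E)$ there is a tree $T$ on $V$ with the following property. Give each edge $f$ of $T$ the weight $d(X)$, where $X$ is the vertex set of a component of $T-f$. Then for distinct $x,y\in V$, the least size of a cut separating $x$ from $y$ is the least weight on the $x$--$y$ path in $T$.
\end{thm}

\begin{dfn}
Let $G$ be a graph.
\begin{itemize}
\item A closed walk \emph{follows} a cyclic sequence $(a_1,\dots,a_k)$ of vertices and edges if it can be written as $a_1W_1a_2W_2\dots a_kW_k$. Here the $W_i$ are walks, possibly trivial, and the edges among the $a_i$ may be traversed in either direction.
\item A \emph{plan} is a family of itineraries no two of which share an edge. The edges occurring in it, and their ends, are \emph{marked}.
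\item A \emph{realisation} of a plan consists of edge-disjoint circuits, one following each itinerary.
\end{itemize}
\end{dfn}

A term that is a vertex $v$ can always be replaced by a new loop at $v$. This affects neither the cuts nor the existence of a realisation.

\begin{dfn}\label{dfn:moves}
The following operations on a graph with a plan are called \emph{moves}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Delete an unmarked edge, or an isolated vertex that does not occur in the plan.
\item\label{M2} \emph{Split off} two non-loop edges $zp$ and $zq$, at most one of which is marked: replace them by a new edge $pq$, which is a loop if $p=q$. If one of them was marked, the new edge takes its place in the plan.
\item\label{M3} Given a marked loop at $v$ and an unmarked edge $f$ at $v$, delete the loop and let $f$ take its place in the plan.
\end{enumerate}
To \emph{eliminate} a vertex $z$ is to split off all edges at $z$ in pairs by \ref{M2} and then delete~$z$.
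\end{dfn}

\begin{fact}\label{fact:lift}
Moves do not change the lengths of the itineraries. If the plan has a realisation after a move, then it had one before.
\end{fact}

\begin{proof}
For \ref{M2}, replace the new edge by the trail $pzq$. For \ref{M3}, the circuit that uses $f$ is at $v$ immediately before or after it, and we insert the loop there.
\end{proof}

\begin{lemma}\label{lem:count}
Let $X\subseteq V$, let $K$ be the set of odd vertices in $X$, and let $M$ be the number of marked edges with both ends in $X$. Suppose that at least half of the ends at each vertex of $X\setminus K$ are marked, and that no unmarked edge has both ends in $K$. Then
\[
\sum_{v\in K}\deg(v)\le 2M+d(X).
\]
\end{lemma}

\begin{proof}
Let $u$ be the number of unmarked edges leaving $X$. Every unmarked edge at $K$ leaves $X$ or goes to $X\setminus K$, and $X\setminus K$ carries at least as many marked as unmarked ends. So the number of unmarked ends at $K$ is at most $u$ plus the number of marked ends at $X\setminus K$. Hence $\sum_{v\in K}\deg(v)$ is at most $u$ plus the number of marked ends at $X$. The latter number is $2M+d(X)-u$.
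\end{proof}

\section{A reduction to the three-vertex case}

In this section we show that Theorems~\ref{thm:main} and~\ref{thm:packing} follow from a statement about graphs with three vertices.

\begin{thm}\label{thm:three}
Let $m\ge1$, and let $G$ be a loopless graph on three vertices, each of degree at least $2m$. A plan in $G$ all of whose terms are edges has a realisation if
\begin{enumerate}[label=\textup{(\roman*)}]
\item its itineraries have lengths $k_1,\dots,k_r$ with $\sum_i\lceil k_i/2\rceil\le m$, or
\item it consists of one itinerary of length $2m+1$, and no two vertices are joined by more than $m$ marked edges.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}. For the rest of the present section, fix $k\ge2$ and put
\[
m:=\lfloor k/2\rfloor\qquad\text{and}\qquad b:=2\lceil k/2\rceil+1,
\]
so that $b$ is the least odd integer greater than $k$.

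\begin{dfn}
Let $\varrho(X):=2m$ if $X$ is even, and $\varrho(X):=b$ if $X$ is odd. A graph is \emph{good} if $d(X)\ge\varrho(X)$ whenever $\emptyset\ne X\subsetneq V$.
\end{dfn}

This is precisely the condition in Theorem~\ref{thm:main}. The next two lemmas allow us to shrink a good graph, first at even and then at odd vertices.

\begin{lemma}\label{lem:split}
Let $G$ be a good graph with at least two vertices and a plan consisting of edges. Let $z$ be an even vertex without loops, at most half of whose edges are marked. Then $z$ can be eliminated so that the resulting graph is good.
\end{lemma}

\begin{proof}
We split off one pair at a time, keeping $d(X)\ge\varrho(X)$ for all $\emptyset\ne X\subsetneq V-z$. Call such a set \emph{tight} if equality holds. Splitting off $zp$ and $zq$ lowers $d(X)$ by $2$ if $p,q\in X$, and otherwise leaves it unchanged. Since $d(X)-\varrho(X)$ is even, the split is permitted unless some tight set contains $p$ and $q$.

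The sets $X$ and $(V-z)\setminus X$ have the same parity. So \eqref{eq:flip} gives
\begin{equation}\label{eq:half}
e(z,X)\le \deg(z)/2\quad\text{for every tight set }X.
\end{equation}

Fix an edge $zp$, marked if possible. We claim that the union of two tight sets $X,Y$ containing $p$ is tight. We may assume that neither contains the other. By \eqref{eq:half}, some edge at $z$ ends outside $X\cup Y$, so $X\cup Y\ne V-z$. If $X\cap Y$ were even, then $X\setminus Y$ and $Y\setminus X$ would have the parities of $X$ and $Y$. Then \eqref{eq:posi} and the edge $zp$ would give $d(X)+d(Y)\ge\varrho(X)+\varrho(Y)+2$, which is false. So $X\cap Y$ is odd. Consequently $X\cup Y$ is even only when exactly one of $X,Y$ is even, and \eqref{eq:sub} yields
\[
d(X\cup Y)\le\varrho(X)+\varrho(Y)-b\le\varrho(X\cup Y).
\]
This proves the claim.

By the claim and \eqref{eq:half}, at least $\deg(z)/2$ other edges at $z$ form a permitted pair with $zp$. Fewer than $\deg(z)/2$ of the other edges are marked, so we may split off $zp$ with an unmarked edge. At most half of the remaining edges at $z$ are marked, and we continue until $z$ is isolated.
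\end{proof}

\begin{lemma}\label{lem:delete}
Let $G$ be a good graph with at most $k$ marked edges and no unmarked loops. Suppose that at least half of the ends at each even vertex are marked. If $G$ has an odd vertex, then $G-f$ is good for some unmarked edge $f$.
\end{lemma}

\begin{proof}
Let $T$ be a tree as in Theorem~\ref{thm:GH}, and call an edge of $T$ \emph{light} if its weight is less than $b$. As $G$ is good, both sides of a light edge are even sets.

If no light edge separates two odd vertices, let $X:=V$. Otherwise take one that does. One of its sides contains at most $k/2$ marked edges. Inside this side, choose a minimal set $X$ that is a side of a light edge and contains an odd vertex. Then no light edge separates two odd vertices of $X$, since one of its sides would be a smaller choice.

In both cases $X$ is even, and so it contains at least two odd vertices. Each of them has degree at least $b$, and no cut of size less than $b$ separates two of them. Moreover, if $M$ is the number of marked edges inside $X$, then $2M+d(X)\le 2k$ in the first case and $2M+d(X)\le k+b-1$ in the second. Both bounds are less than $2b$. By Lemma~\ref{lem:count}, some unmarked edge $f$ joins two odd vertices of $X$.

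Every cut containing $f$ has size at least $b$. If such a cut is odd, it becomes an even cut of $G-f$ of size at least $b-1\ge 2m$. If it is even, it has size at least $b+1$ and becomes an odd cut of size at least $b$. So $G-f$ is good.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:packing} given Theorem~\ref{thm:three}]
Necessity in Theorem~\ref{thm:main} was shown in the introduction. For $k=1$, sufficiency just says that every edge of a bridgeless graph lies on a cycle, so let $k\ge2$. For Theorem~\ref{thm:packing}, put $k:=2m$ and replace all vertex terms by loops. In both cases we have a good graph with a plan consisting of at most $k$ edges. If $k$ is odd, then the plan is a single itinerary of length $k$.

Among all good graphs obtainable by moves, choose $G$ with as few edges as possible. By Fact~\ref{fact:lift}, it suffices to realise the plan in $G$. This is trivial if $G$ has one vertex, so assume that it has more.

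By \ref{M1} there are no unmarked loops, and by \ref{M3} all edges at a vertex with a loop are marked. Together with Lemma~\ref{lem:split}, this shows that more than half of the ends at each even vertex are marked. By Lemma~\ref{lem:delete}, all vertices are even. Since all degrees are at least $2m$, every vertex therefore carries at least $m+1$ marked ends. There are at most $2k\le 4m+2$ marked ends in all, so $G$ has at most three vertices.

Suppose first that there is a loop at a vertex $v$. Then $v$ has at least $2m$ marked edges that are not loops. Hence $k=2m+1$, and the other vertices carry only $2m$ marked ends in total. So $G$ consists of the loop and $2m$ parallel edges, all marked. We traverse the loop and then go back and forth along the other edges in the required order.

Now suppose that $G$ is loopless. If it has two vertices, then its number of edges is even and at least $2m$. We follow each itinerary by going back and forth, using one extra unmarked edge if its length is odd. There are enough edges for this: if $k$ is even, because $\sum_i 2\lceil k_i/2\rceil\le 2m$, and if $k$ is odd, by parity.

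Finally, let $G$ have three vertices. If $k$ is even, then Theorem~\ref{thm:three}(i) applies. If $k$ is odd, then each vertex is incident with at least $m+1$ of the $2m+1$ marked edges, so at most $m$ of them join the other two vertices. Thus Theorem~\ref{thm:three}(ii) applies.
\end{proof}

\section{Proving the three-vertex case}\label{sec:three}

Let $G$ be as in Theorem~\ref{thm:three}, and let $\Delta$ be the simple triangle on its vertex set $\{x,y,z\}$. We call the edges of $\Delta$ its \emph{sides}. An itinerary in $G$ determines a cyclic sequence of sides, in which repetitions may occur. We first look for walks in $\Delta$, ignoring the multiplicities of $G$.

\begin{dfn}
A \emph{route} for a cyclic sequence of sides is a closed walk in $\Delta$ that follows it. A route has \emph{cost at most $j$} if it visits each vertex at most $j$ times, that is, if each vertex is incident with at most $2j$ of its steps.
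\end{dfn}

\begin{fact}\label{fact:insert}
Let $\sigma'$ arise from a cyclic sequence $\sigma$ of sides by deleting two consecutive terms that are different sides. If $\sigma'$ has a route of cost at most $j$, then $\sigma$ has one of cost at most $j+1$.
\end{fact}

\begin{proof}
At the place where the two terms were deleted, interrupt the route and go once around $\Delta$. In one of the two directions, the two sides appear in the right order.
\end{proof}

Here the empty sequence has a trivial route of cost $0$.

\begin{lemma}\label{lem:route}
Let $\sigma$ be a cyclic sequence of $\ell$ sides.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a route for $\sigma$ of cost at most $\lceil \ell/2\rceil$.
\item If $\ell=2j+1$ and no side occurs more than $j$ times, then there is a route of cost at most $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If all terms are equal, go back and forth along that side. Otherwise apply induction and Fact~\ref{fact:insert}.

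(ii) If $j=1$, then each side occurs once, and we go around $\Delta$ in the appropriate direction. Let $j\ge2$. By induction and Fact~\ref{fact:insert}, it suffices to find two consecutive different terms after whose deletion no side occurs $j$ times. If at most one side occurs $j$ times, take an occurrence of a most frequent side that is next to a different side. If two sides occur $j$ times, then the third occurs just once. So the first two are next to each other somewhere, and we delete these two terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:route}, the itineraries have routes that together visit each vertex at most $m$ times. Assign each marked edge to the step that corresponds to it, and call the other steps \emph{free}. It remains to replace the free steps by edge-disjoint unmarked paths.

For a side $uv$, let $s_{uv}$ be the number of unmarked edges of $G$ between $u$ and $v$ minus the number of free steps along $uv$. Then $s_{xy}+s_{xz}\ge\deg(x)-2m\ge0$, and likewise at $y$ and $z$. If all three numbers are non-negative, we give each free step its own edge. Otherwise, say $s_{xy}=-t<0$. Then $s_{xz},s_{yz}\ge t$. So we can replace $t$ of the free steps along $xy$ by paths through $z$, and give every other free step its own edge.
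\end{proof}

\section{Circuits through a prescribed vertex}

We now prove Theorem~\ref{thm:vertex}. For even $k$ it is a case of Theorem~\ref{thm:packing}, and for $k=1$ it is trivial. So throughout this section let $k=2m+1\ge3$. Cuts of size $k$ are now allowed, and we maintain a different condition.

\begin{dfn}
A set of vertices is \emph{mixed} if it contains some but not all of the odd vertices. Let $\tau(X):=k$ if $X$ is mixed, and $\tau(X):=k-1$ otherwise. A graph is \emph{sound} if $d(X)\ge\tau(X)$ whenever $\emptyset\ne X\subsetneq V$.
\end{dfn}

Note that every odd set is mixed. In contrast to Lemma~\ref{lem:split}, the next lemma needs a strict inequality.

\begin{lemma}\label{lem:split2}
Let $G$ be a sound graph with at least two vertices and a plan. Let $z$ be an even vertex without loops that is not a term of the plan. If fewer than half of the edges at $z$ are marked, then $z$ can be eliminated so that the resulting graph is sound.
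\end{lemma}

\begin{proof}
Again we split off one pair at a time, now keeping $d(X)\ge\tau(X)$ for all $\emptyset\ne X\subsetneq V-z$. Splitting does not change the set of odd vertices. Call such a set $X$ \emph{dangerous} if $d(X)\le\tau(X)+1$. Splitting off $zp$ and $zq$ is permitted unless some dangerous set contains $p$ and $q$. Since $\deg(z)$ is even, \eqref{eq:flip} gives
\begin{equation}\label{eq:half2}
e(z,X)\le\deg(z)/2\quad\text{for every dangerous set }X.
\end{equation}
In particular, if $\deg(z)=2$, then the last split is permitted. So let $\deg(z)\ge4$. Fix an edge $zp$, marked if possible, and let $\mathcal D$ be the family of maximal dangerous sets containing $p$. We claim:
\begin{enumerate}[label=(\alph*)]
\item\label{a} If $X,Y\in\mathcal D$ are distinct, then $X\cap Y$, $X\setminus Y$ and $Y\setminus X$ are odd.
\item\label{b} If $X,Y\in\mathcal D$ are distinct, then $e(z,X\cup Y)\le\deg(z)/2+1$.
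\item\label{c} $|\mathcal D|\le2$.
\end{enumerate}

\emph{Proof of \ref{a}.} By \eqref{eq:half2} we have $X\cup Y\ne V-z$. By \eqref{eq:posi} and the edge $zp$,
\begin{equation}\label{eq:plus2}
d(X)+d(Y)\ge d(X\setminus Y)+d(Y\setminus X)+2.
\end{equation}
Suppose that $X$ is not mixed. Then $X$ is even, so $d(X)=k-1$. If $X$ contains no odd vertex, then $\tau(Y\setminus X)=\tau(Y)$, and if it contains all of them, then $\tau(X\setminus Y)=\tau(Y)$. Either way \eqref{eq:plus2} gives $d(Y)\ge\tau(Y)+2$, a contradiction. So $X$ and $Y$ are both mixed.

Suppose next that $X\setminus Y$ contains no odd vertex. Then $X\cap Y$ is mixed and has the parity of $X$. As $d(X)\le k+1$, this gives $d(X\cap Y)\ge d(X)$, and so $d(X\cup Y)\le d(Y)$ by \eqref{eq:sub}. But $X\cup Y$ has the same odd vertices as $Y$, so it is dangerous, contrary to maximality.

Hence $X\setminus Y$ is mixed, and by symmetry so is $Y\setminus X$. Now \eqref{eq:plus2} forces $d(X)=d(Y)=k+1$ and $d(X\setminus Y)=d(Y\setminus X)=k$, which implies \ref{a}.

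\emph{Proof of \ref{b}.} By \ref{a} and \eqref{eq:sub}, the set $X\cup Y$ is odd and $d(X\cup Y)\le k+2$. Its complement in $V-z$ is odd too, so at least $k$ edges leave it. Now apply \eqref{eq:flip}.

\emph{Proof of \ref{c}.} Suppose that $X,Y,Z\in\mathcal D$ are distinct. Divide $V$ into the eight regions of their Venn diagram. Group the regions into two classes of four, according to whether they lie in an even or an odd number of the three sets. For either class $\mathcal R$ we have
\begin{equation}\label{eq:venn}
3k+3\ge d(X)+d(Y)+d(Z)\ge\sum_{R\in\mathcal R}d(R)+2.
\end{equation}
Indeed, an edge between two regions of the same class contributes $2$ to the middle expression. An edge between the classes contributes at least $1$, and $zp$ is such an edge and contributes $3$.

If $X\cap Y\cap Z$ is odd, then by \ref{a} so are the three regions lying in exactly one set. Then \eqref{eq:venn} gives $3k+3\ge4k+2$, which is false. If $X\cap Y\cap Z$ is even, then by \ref{a} the three regions lying in exactly two sets are odd. The fourth region of their class is the one containing $z$, and at least $\min\{\deg(z),k-1\}\ge2$ edges leave it. Then \eqref{eq:venn} gives $3k+3\ge3k+4$, which is false as well.

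\smallskip
By \eqref{eq:half2}, \ref{b} and \ref{c}, at most $\deg(z)/2$ other edges at $z$ fail to form a permitted pair with $zp$. More than $\deg(z)/2$ of the other edges are unmarked, so we may split off $zp$ with one of them. Fewer than half of the remaining edges at $z$ are marked, and we continue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $v$ be a vertex term of the itinerary. Add a new vertex $o$, joined to $v$ by $k$ parallel edges, and replace this one term by $o$. The graph is still $k$-edge-connected, and so it is sound. A circuit following the new itinerary gives one following the old itinerary when we omit the new edges. Replace all other vertex terms by loops. There are now exactly $k-1$ marked edges.

Among all sound graphs obtainable by moves in which $o$ still has degree $k$, choose $G$ with as few edges as possible. By Fact~\ref{fact:lift}, it suffices to find the circuit in $G$. As $o$ is odd, there is at least one other odd vertex. Every vertex has at least $k-1$ edges that are not loops, so by \ref{M1} and \ref{M3} there are no loops. By Lemma~\ref{lem:split2}, at least half of the edges at each even vertex are marked.

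We claim that $G$ has only two odd vertices. Suppose not. Then there is a set $X\subseteq V-o$ with $d(X)=k$ that contains at least three odd vertices, for example $V-o$. Choose such a set with as few odd vertices as possible. Their degrees sum to at least $3k>2(k-1)+k$. So by Lemma~\ref{lem:count}, some unmarked edge $f=xy$ joins two odd vertices of $X$.

By the choice of $G$, the graph $G-f$ is not sound. Every cut of $G$ containing $f$ has size at least $k$. Hence some such cut has size exactly $k$, and has odd vertices other than $x,y$ on both sides. Let $Y$ be the side not containing $o$, say with $x\in Y$ and $y\notin Y$. As $Y$ is odd, it contains at least three odd vertices.

If $X\cap Y$ is even, then so is $X\cup Y$. Both sets contain $x$ and not $o$, so both are mixed and define cuts of size at least $k+1$. This contradicts \eqref{eq:sub}. So $X\cap Y$ is odd, and $d(X\cap Y)=k$ by \eqref{eq:sub}. Since $y\notin X\cap Y$, the choice of $X$ shows that $x$ is the only odd vertex in $X\cap Y$. But then $X\setminus Y$ and $Y\setminus X$ are both even and mixed, which contradicts \eqref{eq:posi}. This proves the claim.

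Let $o$ and $x$ be the two odd vertices. Their degrees sum to at least $2k>2(k-1)$. By Lemma~\ref{lem:count} with $X=V$, they are joined by an unmarked edge $f$. Every cut containing $f$ has size at least $k$, so $G-f$ is $(k-1)$-edge-connected. It has no odd vertices and hence no odd cuts. We replace the term $o$ by a loop and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks and an open question}

All the moves in our proofs can be found by minimum cut computations, and every split or deletion removes an edge. So the circuits in Theorems~\ref{thm:main}, \ref{thm:packing} and~\ref{thm:vertex} can be found in time polynomial in the size of the graph and the total length of the itineraries.

The method works because a marked edge offers two ways out, one for the trail arriving and one for the trail leaving, and either may be used for either purpose. A vertex of degree one in the demand graph gives no such freedom. This is why Corollary~\ref{cor:linkage} stops short of Conjecture~\ref{conj:T}.

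For a given itinerary in a $k$-edge-connected graph, Theorem~\ref{thm:vertex} leaves one case undecided. A positive answer to the following question would give an exact ordered analogue of the Lov\'asz--Woodall conjecture for circuits.

\begin{quest}
Let $k$ be odd, and let $S$ be a set of $k$ edges in a $k$-edge-connected graph $G$ such that $G-S$ is connected. Can $S$ be traversed by a circuit in any given cyclic order?
\end{quest}

For $k\le3$ the order is irrelevant, and the answer is yes by \cite[Section~5]{KP}. By Theorem~\ref{thm:main}, it is also yes whenever $G$ has no cut of size exactly $k$.

\end{document}
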